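\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Db}{\bar D}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sint}{\int d^3\underline{x}\,}

\begin{document}

\begin{center}{\bf\Large Completeness of the three $N=2$ KP hierarchies\\ in extended superspace}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify commuting local hamiltonians for the quadratic Poisson structure of chirality preserving pseudo-differential operators in $N=2$ superspace. Two hamiltonians in involution, of arbitrary different weights $p,q\geq2$, belong to one of the three known $N=2$ KP hierarchies as soon as their derivative-free parts are non-zero and are not both powers of the superconformal current. Neither a Lax representation nor a flow of low order is assumed. The same classification follows for the $N=2$ super-${\cal W}_n$ algebra whenever $n\geq p+q$.
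\end{abstract}

\section*{Introduction}

The classical $N=2$ super-${\cal W}_n$ algebra is the hamiltonian structure of several integrable hierarchies. Searches for conserved quantities of low weight gave three of them for $n=2$ \cite{LM}, $n=3$ \cite{Bous} and $n=4$ \cite{YW}. Yung and Warner conjectured that there are three for every $n$, leaving aside those which live in the superconformal subalgebra \cite{YW}. The existence part of this conjecture is settled. Delduc and Gallot \cite{DG1} obtained two families, one of which is that of Inami and Kanno \cite{IK}, from two equivalent quadratic brackets on an $N=2$ KP phase space. The remaining family, whose bosonic limit was proposed in \cite{BKS}, received a Lax operator in \cite{KS} and a hamiltonian formulation on the same phase space in \cite{DG2}. To our knowledge it has not been shown that this list is complete, even for the KP bracket. A further hierarchy need not contain a second order flow, as the $a=1$ extension of KdV \cite{LM} shows, so the question cannot be decided by examining hamiltonians of some fixed weight.

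We prove here that the list is complete on the KP phase space, under a non-degeneracy condition and for hamiltonians of any weights. Section \ref{kp} recalls the formalism, states the theorem, and shows that two commuting flows always obey zero curvature equations. In section \ref{lin} we linearize these equations. The linear parts of the two flows are encoded in a line or a plane $\Lambda(y)$ depending on one variable, and they determine all the nonlinear terms.

The main step is in section \ref{three}. We find that locality at a three-wave resonance forces $\Lambda(y)\Lambda(y')\subset\Lambda(yy')$, where vectors are multiplied componentwise. This condition can be solved, and exactly three solutions are compatible with the hamiltonian structure. The use of resonances as an integrability test goes back to Zakharov and Schulman \cite{ZS}. We combine it with the symbolic method \cite{SW} and with the dressing operators of KP theory \cite{Dickey}. Section \ref{disp} shows that the hypothesis used until then, the presence of a term linear in the fields, follows from a much weaker one.

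In section \ref{red} we pass to the super-${\cal W}_n$ algebras and give examples. For these algebras the result covers weights with $p+q\leq n$. It therefore excludes a fourth infinite family with two non-degenerate flows of bounded weights, but it does not exclude isolated hierarchies at a given $n$.

\section{$N=2$ KP hierarchies}\label{kp}

\paragraph{Superfields and operators}
Let $\cA$ be the algebra of complex differential polynomials in even superfields $V_1,V_2,\dots$, with $D^2=\Db^2=0$ and $\{D,\Db\}=\partial$. It is freely generated by $V_i$, $DV_i$, $\Db V_i$, $D\Db V_i$ and their $x$-derivatives. We give $V_i$ the weight $i$, and $D,\Db$ the weight $1/2$. The \emph{degree} of a monomial is its number of factors.

A \emph{hamiltonian of weight} $p\geq1$ is a functional $H=\sint h$, where $h\in\cA$ is even, of weight $p$, and defined modulo $D\cA+\Db\cA$. We do not require $U(1)$ invariance. Setting all derivatives of the $V_i$ to zero in $h$ gives the \emph{derivative-free part} $h_0$, which depends only on $H$. We write $b_H$ for the coefficient of $V_p$ in $h_0$, and call $H$ \emph{normalized} if $b_H=1$.

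Following \cite{DG1}, we use operators $X=D\cX\Db$, where $\cX$ is a pseudo-differential operator in $\partial$ with even coefficients. Their product is
\begin{equation}
XX'=D\big(\cX\partial\cX'+(D\cX)(\Db\cX')\big)\Db ,\label{prod}
\end{equation}
where a derivative in parentheses acts on the coefficients. One sets $X_+=D\cX_+\Db$, $\res X=\res\cX$ and $\Tr X=\sint\res X$. The KP phase space of order $n\geq2$ consists of the operators
\begin{equation}
L=D\cL\Db,\qquad \cL=\partial^m+\sum_{i\geq1}V_i\partial^{m-i},\qquad m=n-1 .
\end{equation}

\paragraph{Poisson bracket}
The gradient $Y=D\cY\Db$ of $H$ is defined by $\delta H=\Tr(\delta L\,Y)$. By (\ref{prod}) and an integration by parts, we may take for $\cY$ the solution of
\begin{equation}
\partial\cY-(D\Db\cY)=\sum_{i\geq1}\partial^{i-1-m}\,\frac{\delta H}{\delta V_i}.\label{grad}
\end{equation}
Write $(LY)_+=D\cB\Db$, $(YL)_+=D\cB'\Db$ and $\res[L,Y]=\Phi+\bar\Phi$, with $\Phi\in D\cA$ and $\bar\Phi\in\Db\cA$ of weight $p$. The first quadratic bracket of \cite{DG1} is $\{F,H\}=\partial_HF$, where
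\begin{equation}
\partial_HL=\hat BL-L\hat B',\qquad \hat B=D(\cB+\Phi\partial^{-1})\Db,\qquad \hat B'=D(\cB'-\partial^{-1}\bar\Phi)\Db .
\end{equation}
In terms of the differential operators
\begin{equation}
B=\cB\partial+\Phi,\qquad B'=\partial\cB'-\bar\Phi ,\label{BB}
\end{equation}
this flow reads
\begin{equation}
\partial_H\cL=B\cL-\cL B'+(D\cB)(\Db\cL)-(D\cL)(\Db\cB').\label{flow}
\end{equation}
We add an index $H$ to $B$ and $B'$ when needed. Both have $b_H\partial^p$ as their field-independent part. Their other terms have order less than $p$ and involve only the $V_i$ with $i<p$. If $r$ is the largest index with $\delta H/\delta V_r\neq0$, the leading term of $B$ is $(\delta H/\delta V_r)\partial^r$. Hence $B_H=0$ implies $H=0$.

We take from \cite{DG1} that this bracket satisfies the Jacobi identity, and that the invertible map $\kappa(L)=D\partial^{-1}L^t\partial^{-1}\Db$ relates it, up to a sign, to the second quadratic bracket. It is therefore enough to study the first one.

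\paragraph{The three hierarchies}
We label the known hierarchies by $\mu\in\{n,n-1,\infty\}$. The first two have the hamiltonians \cite{DG1}
\begin{equation}
H_p^{(n)}=\frac np\Tr L^{p/n},\qquad H_p^{(n-1)}=(-1)^p\,\frac mp\Tr\big((-1)^n\kappa(L)\big)^{p/m}.
\end{equation}
For the third one, let $J=\partial+\big(D(\cL(\Db\cL^{-1}))\big)$. It is shown in \cite{DG2}, equations (2.26)--(2.43), that there are local hamiltonians in involution with
\begin{equation}
\delta H_p^{(\infty)}=\sint\res\big(\cL^{-1}J^{p-1}\delta\cL\big).
\end{equation}
For constant fields, (\ref{prod}) is the product of the symbols $z\cX(z)$. Put $v(z)=1+\sum V_iz^{-i}$. Then $L$, $(-1)^n\kappa(L)$ and $J$ become $z^nv(z)$, $z^mv(-z)$ and $z$. The derivative-free part of $H_p^{(\mu)}$ is thus the coefficient of $z^{-p}$ in
\begin{equation}
\frac\mu p\,v(z)^{p/\mu}\quad(\mu=n,n-1),\qquad \ln v(z)\quad(\mu=\infty).\label{h0}
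\end{equation}
In particular all these hamiltonians are normalized. We can now state our result.

\begin{theorem}
Let $H$ and $G$ be non-zero hamiltonians of different weights $p,q\geq2$, with derivative-free parts $h_0$ and $g_0$, such that $\{H,G\}=0$. Assume that either
\begin{itemize}
\item[(i)] $b_H\neq0$, or
\item[(ii)] $h_0$ and $g_0$ are non-zero, and one of them depends on some $V_i$ with $i\geq2$.
\end{itemize}
Then $H$ and $G$ are multiples of $H_p^{(\mu)}$ and $H_q^{(\mu)}$ for one and the same $\mu\in\{n,n-1,\infty\}$.
\end{theorem}

Together with lemma \ref{deg} below, this gives the commutant of every normalized $H$ of weight $p\geq2$. If $H=H_p^{(\mu)}$, it is spanned by the $H_q^{(\mu)}$, $q\geq1$. Otherwise it is spanned by $H$ and $\sint V_1$.

\paragraph{Zero curvature equations}
From now on $\{H,G\}=0$, so that $\partial_t=\partial_H$ and $\partial_s=\partial_G$ commute. Put
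\[
F=D{\cal F}\Db=\partial_s\hat B_H-\partial_t\hat B_G+[\hat B_H,\hat B_G],
\]
and define $F'$ in the same way with primes. Commutativity means $FL=LF'$. The operators $F,F'$ involve only finitely many of the $V_j$. Shifting $V_j$ by a constant therefore gives ${\cal F}\partial^{n-j}=\partial^{n-j}{\cal F}'$ for all large $j$. Two consecutive values of $j$ show that ${\cal F}'$ commutes with $\partial$, so its coefficients are constants. Since it has no field-independent part, $F=F'=0$. Thus
\begin{equation}
\partial_sB_H-\partial_tB_G+[B_H,B_G]\simeq0,\qquad \partial_sB'_H-\partial_tB'_G+[B'_H,B'_G]\simeq0 .\label{zc}
\end{equation}
The sign $\simeq$ indicates that we omit the terms coming from the last product in (\ref{prod}). They never contribute below, because they vanish when one factor has constant coefficients, and also in the following limit.

\paragraph{Scalar limit}
Let $\pi$ set $DV_i$, $\Db V_i$, $D\Db V_i$ and their $x$-derivatives to zero. It annihilates odd elements. It also annihilates $D\cA$, since $D$ maps each odd generator to zero or to some $\partial^jD\Db V_i$. Its kernel is therefore stable under the flows, and $\pi(\Phi)=0$. The scalar operator $P=\pi(\cL)$ satisfies
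\begin{equation}
\partial_HP=B_HP-PB'_H,\qquad B_H\cdot1=0,\label{scalar}
\end{equation}
and (\ref{zc}) holds exactly.

As $\partial_HP$ has order less than $m$, the operators $B_H$ and $B'_H$ have the same derivative-free part $R(z)$, and the flow has no derivative-free term. By (\ref{grad}),
\begin{equation}
R(z)=\Big(v(z)\sum_iz^i\frac{\partial h_0}{\partial V_i}\Big)_{\geq1}.\label{R}
\end{equation}
For a normalized $H$ the part of $R$ linear in the fields is $\sum_{j=1}^{p-1}\gamma_jV_jz^{p-j}$, with
\begin{equation}
\gamma_j=1+\frac{\partial^2h_0}{\partial V_j\partial V_{p-j}}=\gamma_{p-j}.\label{sym}
\end{equation}
For $H_p^{(\mu)}$, (\ref{h0}) gives $\gamma_j=p/\mu$.

\section{Linearized flows}\label{lin}

In this section and the next one, $H$ is normalized and $p\geq2$.

\paragraph{Plane waves}
A \emph{wave} is a configuration $V_i=f_i\Theta$, where $\Theta$ is an even superfield, chiral ($D\Theta=0$) or antichiral ($\Db\Theta=0$), with $\partial\Theta=k\Theta$ and $k\neq0$. We identify it with $f(z)=\sum f_iz^{-i}$ in $E=z^{-1}\C[[z^{-1}]]$. On a wave $D\Db$ acts as $k$ or as $0$. For each chirality, the linear parts of $B$ and $B'$ thus have the form $\Theta\,\beta(f)$ and $\Theta\,\beta'(f)$. The symbols $\beta(f),\beta'(f)$ are polynomials in $z$ of degree less than $p$, linear in $f_1,\dots,f_{p-1}$ and polynomial in $k$. The linear part of (\ref{flow}) is
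\begin{equation}
M_Hf=\Omega_pf+\beta_H(f)-\rho\,\beta'_H(f),\qquad \Omega_p=(z+k)^p-z^p,\qquad \rho=\Big(1+\frac kz\Big)^m.\label{M}
\end{equation}
Since $\Phi$ is chiral and $\bar\Phi$ antichiral, (\ref{BB}) gives
\begin{equation}
\beta|_{z=0}=0\quad\mbox{(antichiral waves)},\qquad \beta'|_{z=-k}=0\quad\mbox{(chiral waves)}.\label{gauge}
\end{equation}
On antichiral waves, (\ref{grad}) yields more precisely
\begin{equation}
\beta_H(f)=(z^pf)_{\geq1}+z\sum_i(z+k)^{i-1}\xi_i(f),\label{hess}
\end{equation}
where $\xi_i(f)\Theta$ is the linear part of $\delta H/\delta V_i$. At $k=0$ this equals $\sum\gamma_jf_jz^{p-j}$.

\paragraph{Eigenvectors}
The coefficient of $z^{-i}$ in $M_Hf$ is $pk\,f_{i+p-1}$ plus terms of lower index. Hence $M_H-\omega$ is surjective, and its kernel $K(k,\omega)$ has dimension $p-1$, with coordinates $f_1,\dots,f_{p-1}$. The forms $(M_H^lf)_j$, with $l\geq0$ and $1\leq j<p$, are a basis of the finite linear forms on $E$, and they restrict to $\omega^lf_j$ on the kernel. A linear form which vanishes on $K(k,\omega)$ for generic $\omega$ is therefore zero.

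Take $(k,\omega)$ generic. To $f\in K(k,\omega)$ we attach the rational functions of $z$
\begin{equation}
w=\frac{\beta_H(f)}{\omega-\Omega_p},\qquad w'=\frac{\beta'_H(f)}{\omega-\Omega_p},\qquad\mbox{so that}\qquad f=w-\rho w'.\label{w}
\end{equation}
They have simple poles and are regular at infinity, where they take the same value $w_\infty$. If neither has a pole, (\ref{gauge}) forces $w=w'=0$. So $f$ is determined by the residues of $w$ and $w'$.

Terms of degree $r$ will be tested on superpositions $V=\sum_{a=1}^r\epsilon_aV^{(a)}$. Here $\epsilon_a^2=0$, and the $V^{(a)}$ are independent waves of either chirality, belonging to $K(k_a,\omega_a)$ with generic parameters. The \emph{value} of an element of $\cA$ of degree $r$ is the coefficient of $\epsilon_1\cdots\epsilon_r$. The two chiralities together distinguish $V_i$, $DV_i$, $\Db V_i$ and $D\Db V_i$. By polarization and the preceding remark, an element whose values all vanish is zero.

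The value of an even element is a sum of chiral and antichiral components with wave number $k=\sum k_a$, which we treat one at a time. The linearized flow of $H$ multiplies values by $\omega=\sum\omega_a$. In every degree the values of $B$ and $B'$ satisfy (\ref{gauge}).

\begin{lemma}\label{deg}
If $G$, of any weight, commutes with $H$ and $b_G=0$, then $G=0$.
\end{lemma}
\begin{proof}
Suppose not, and let $r\geq1$ be the lowest degree present in $B_G,B'_G$. Let $\alpha,\alpha'$ be values of their parts of degree $r$. The corresponding value of the flow of $G$ is $X=\alpha-\rho\alpha'$. In degree $r$, commutativity gives $X\in K(k,\omega)$, and (\ref{zc}) gives $\beta_H(X)=(\omega-\Omega_p)\alpha$ and $\beta_H'(X)=(\omega-\Omega_p)\alpha'$. The functions $w,w'$ of $X$ are then the polynomials $\alpha,\alpha'$. They have no pole, so they vanish. This contradicts the choice of $r$.
\end{proof}

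Under hypothesis (i) we may therefore suppose that $G$ is normalized too. We write $M_G$ and $\Omega_q$ for its analogues of (\ref{M}).

\paragraph{Joint eigenvectors}
Put $\nu=2$ if $p$ and $q$ are both odd, and $\nu=1$ otherwise.

\begin{lemma}\label{joint}
For generic $z_0,u_0$, set $k=u_0-z_0$, $\omega=u_0^p-z_0^p$ and $\eta=u_0^q-z_0^q$. The space where $M_H=\omega$ and $M_G=\eta$ has dimension $\nu$, and such spaces span $K(k,\omega)$. On it
\begin{equation}
w=w_\infty+\frac c{z-z_0}+\frac{\tilde c}{z+u_0},\qquad w'=w_\infty+\frac{c'}{z-z_0}+\frac{\tilde c'}{z+u_0},\label{poles}
\end{equation}
with $\tilde c=\tilde c'=0$ if $\nu=1$. Moreover $\beta_G(f)=(\eta-\Omega_q)w$ and $\beta'_G(f)=(\eta-\Omega_q)w'$.
\end{lemma}
\begin{proof}
We first count the common roots of $\Omega_p-\omega$ and $\Omega_q-\eta$. By scaling take $k=1$, and suppose $p<q$, this count being symmetric. By L\"uroth's theorem $\C(\Omega_p,\Omega_q)=\C(U)$ for a polynomial $U(z)$, and the number of common roots is $\deg U$. We have $\Omega_q=T(U)$ for a polynomial $T$, with $\deg T\geq2$ because $\deg U\leq p-1$.

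The critical points of $\Omega_q$ are simple. They are $z=1/(\zeta-1)$ with $\zeta^{q-1}=1$, $\zeta\neq1$, and the critical values are $(\zeta-1)^{1-q}$. Comparing moduli, at most two critical points share a value. A critical point of $T$ produces $\deg U$ distinct critical points of $\Omega_q$ with the same value, so $\deg U\leq2$. If $\deg U=2$, then $p-1$ and $q-1$ are even. Conversely, for odd $p$ and $q$ both polynomials are invariant under $z\mapsto-z-k$. The common roots are thus $z_0$ and, if $\nu=2$, $-u_0$.

The linear part of (\ref{zc}) is
\begin{equation}
\beta_H(M_Gf)-\beta_G(M_Hf)+\Omega_p\beta_G(f)-\Omega_q\beta_H(f)=0,\label{zclin}
\end{equation}
and likewise with primes. For $f\in K(k,\omega)$ it says that the function $w$ of $M_Gf$ is $\Omega_qw+\beta_G(f)$. So $M_G$ multiplies the residues of $w$ and $w'$ at a root $z_j$ of $\Omega_p-\omega$ by $\Omega_q(z_j)$. As the residues determine $f$, the operator $M_G$ is diagonalizable on $K(k,\omega)$, its eigenvalues are among the $\Omega_q(z_j)$, and its eigenvectors have the stated form.

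Finally, $\Omega_p-\omega$ is irreducible over $\C(k,\omega)$, the field over which the characteristic polynomial of $M_G$ is defined. The $(p-1)/\nu$ distinct values $\Omega_q(z_j)$ are conjugate, so they have equal multiplicities, necessarily $\nu$.
\end{proof}

\paragraph{Uniqueness of the nonlinear terms}
For a superposition of $r\geq2$ generic joint eigenvectors, the total $(k,\omega,\eta)$ is a generic point of $\C^3$. Indeed its Jacobian with respect to the $z_a,u_a$ contains a non-zero generalized Vandermonde minor of size three. In particular $\omega-\Omega_p$ and $\eta-\Omega_q$ are coprime, and $M_G-\eta$ is invertible on $K(k,\omega)$. It follows that if $X_H,X_G\in E$ satisfy
\begin{equation}
(M_H-\omega)X_G=(M_G-\eta)X_H,\label{cocycle}
\end{equation}
there is a unique $g\in E$ with
\begin{equation}
X_H=(\omega-M_H)g,\qquad X_G=(\eta-M_G)g.\label{g}
\end{equation}
To find it, solve the first equation by surjectivity. The defect in the second one lies in $K(k,\omega)$ by (\ref{cocycle}), and is removed by adding to $g$ a unique element of that kernel.

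\begin{lemma}\label{unique}
Two commuting normalized pairs of weights $(p,q)$ are equal if they have the same $\beta_H$ and the same $\beta_G$ on antichiral waves.
\end{lemma}
\begin{proof}
Let $\Delta$ be the difference of two corresponding hamiltonians. The linear part of $\delta\Delta/\delta V_i$ has the form $\sum_j\big(a_{ij}(\partial)+b_{ij}(\partial)D\Db\big)V_j$. By (\ref{hess}), $a_{ij}=0$. This operator is self-adjoint, and the adjoint of $D\Db$ is $D\Db-\partial$. Hence $a_{ij}(\partial)=a_{ji}(-\partial)-\partial\,b_{ji}(-\partial)$, and $b_{ij}=0$. So the two pairs have the same quadratic terms, and the same linear data for both chiralities.

Suppose that their operators $B,B'$ first differ in degree $r\geq2$. Let $\alpha_H,\alpha_H',\alpha_G,\alpha_G'$ be values of the differences on joint eigenvectors. The flows differ by $X_H=\alpha_H-\rho\alpha'_H$ and $X_G=\alpha_G-\rho\alpha_G'$. Commutativity of each pair gives (\ref{cocycle}) in degree $r$. Take $g$ as in (\ref{g}), and put $A_H=\alpha_H+\beta_H(g)$, $A_G=\alpha_G+\beta_G(g)$, and similarly with primes. The difference of the equations (\ref{zc}) in degree $r$ is
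\[
\eta\alpha_H+\beta_H(X_G)-\omega\alpha_G-\beta_G(X_H)+\Omega_p\alpha_G-\Omega_q\alpha_H=0 .
\]
Adding (\ref{zclin}) applied to $g$, we get $(\eta-\Omega_q)A_H=(\omega-\Omega_p)A_G$. By coprimality and the bound on degrees, $A_H=\lambda(\omega-\Omega_p)$ and $A_G=\lambda(\eta-\Omega_q)$ for a constant $\lambda$. The same holds with primes.

The first equation (\ref{g}) reads $(\omega-\Omega_p)g=A_H-\rho A'_H$, so $g=\lambda-\rho\lambda'$. Since $g\in E$, we have $\lambda=\lambda'$, and (\ref{gauge}) gives $\lambda=0$. Then $g$ and all the $\alpha$'s vanish, a contradiction. The operators $B$ thus agree, and so do the hamiltonians.
\end{proof}

\section{Three-wave resonances}\label{three}

We now work in the scalar limit (\ref{scalar}), whose linearization is the one on antichiral waves. Let $\Lambda$ be the space of the vectors $(c,\tilde c,c',\tilde c')$ occurring in (\ref{poles}). It has dimension $\nu$ and depends rationally on $(z_0,u_0)$. By homogeneity it depends only on $y=u_0/z_0$.

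\paragraph{The product rule}
\begin{lemma}\label{mult}
For generic $y,y'$, the componentwise product of a vector of $\Lambda(y)$ and a vector of $\Lambda(y')$ belongs to $\Lambda(yy')$.
\end{lemma}
\begin{proof}
For $a=1,2$, let $f^a$ be a joint eigenvector depending rationally on its parameters $(z_a,u_a)$. Denote its data by $\beta^a=\beta_H(f^a)$, $w^a$, $c_a$, and so on, and put $e_a=\epsilon_a\exp(k_ax+\omega_at+\eta_as)$. The values $X_H,X_G$ of the quadratic parts of the flows satisfy (\ref{cocycle}). With $g$ given by (\ref{g}),
\[
P=\big(1+e_1f^1(\partial)+e_2f^2(\partial)+e_1e_2\,g(\partial)\big)\partial^m
\]
solves both flows. On this solution $B_H=\partial^p+e_1\beta^1+e_2\beta^2+e_1e_2A$. Here $A=\beta_H(g)+\alpha$, and $\alpha$ is the value of the quadratic part of $B_H$.

We define a dressing operator $W=1+e_1w^1+e_2w^2+e_1e_2w^{12}$ by $\partial_tW=B_HW-W\partial^p$. At first order this is (\ref{w}), and at second order
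\begin{equation}
(\omega-\Omega_p)\,w^{12}=A+\beta^1(z+k_2)\,w^2(z)+\beta^2(z+k_1)\,w^1(z).\label{w12}
\end{equation}
We define $W'$ in the same way from $B'_H$. By (\ref{zc}) and (\ref{scalar}), each of the operators
\[
Z=\partial_sW-B_GW+W\partial^q,\qquad Z=PW'-W\partial^m
\]
satisfies $\partial_tZ=B_HZ-Z\partial^p$. Both vanish up to first order, by lemma \ref{joint} and (\ref{w}). Their second order terms are then annihilated by $\omega-\Omega_p$, so both are zero. The same argument gives $\partial_sW'=B'_GW'-W'\partial^q$.

Thus $w^{12}$ also satisfies the analogue of (\ref{w12}) for $G$. By coprimality its only poles are those of $w^1$ and $w^2$. At a pole $\zeta$ of $w^1$ we have $\omega_1=(\zeta+k_1)^p-\zeta^p$, and therefore
\[
\beta^2(\zeta+k_1)=\big(\omega-\Omega_p(\zeta)\big)\,w^2(\zeta+k_1).
\]
Writing $c_\zeta$ for the residue of $w^1$ at $\zeta$, we obtain
\begin{equation}
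w^{12}=\mbox{const}+\sum_\zeta\frac{c_\zeta\,w^2(\zeta+k_1)}{z-\zeta}+(1\leftrightarrow2).\label{expl}
\end{equation}
The constant is fixed by $w^{12}(0)=0$. The same formula holds for $w'^{12}$, with the constant fixed by $w'^{12}(\infty)=w^{12}(\infty)$, which follows from $PW'=W\partial^m$. That identity also shows that $g-w^{12}+\rho w'^{12}$ is a bilinear expression in the $f^a$ and $w'^a$.

Now let $\delta=u_1-z_2$ tend to zero, the other parameters remaining generic. The quantities $f^a$, $w^a$, $w'^a$, $X_H$, $X_G$, $\alpha$ and $\alpha'$ stay regular. For the last four this is because the flows are differential polynomials. The only singular coefficients in (\ref{expl}) come from $w^2(u_1)\sim c_2/\delta$ and $w^1(-z_2)\sim\tilde c_1/\delta$. Hence $w^{12}$ has at most a simple pole in $\delta$, with residue
\[
\hat w=\mbox{const}+\frac{c_1c_2}{z-z_1}+\frac{\tilde c_1\tilde c_2}{z+u_2},
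\]
and similarly for $w'^{12}$. The residue of $g$ is $\hat g=\hat w-\rho\hat w'$.

Taking residues in (\ref{g}), we see that $\hat g$ is a joint eigenvector, with parameters $(z_1,u_2)$. Taking residues in (\ref{w12}), we get $\beta_H(\hat g)=(\omega-\Omega_p)\hat w$, and likewise with primes. So $(c_1c_2,\tilde c_1\tilde c_2,c'_1c'_2,\tilde c'_1\tilde c'_2)$ lies in $\Lambda(u_2/z_1)$, as claimed.
\end{proof}

\paragraph{Solutions of the product rule}
Let $I$ be the set of coordinates which do not vanish identically on $\Lambda$. If $\nu=1$, then $\Lambda$ is a line, and we call $I$ its block. If $\nu=2$, we use the stabilizer argument familiar from Kneser-type theorems on componentwise products \cite{MZ}. A generic $a\in\Lambda(y)$ is invertible in the algebra $\C^I$, so $a\Lambda(y')=\Lambda(yy')$. The plane $a^{-1}\Lambda(y)$ therefore lies in the stabilizer of $\Lambda(y')$. This stabilizer is a unital subalgebra of $\C^I$ of dimension at least two, so it is spanned by the characteristic functions of a partition of $I$ into at least two blocks. The plane $\Lambda(y')$ is the direct sum of its projections on the blocks, none of which is zero. Hence there are exactly two blocks, each carrying a line, and the partition is the same for all generic $y'$.

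In both cases, the ratio of two coordinates in one block is a rational function with $\chi(yy')=\chi(y)\chi(y')$, that is, a power of $y$.

For $\nu=2$, the substitution $(z_0,u_0)\mapsto(-u_0,-z_0)$ leaves $(k,\omega,\eta)$ unchanged and exchanges $c\leftrightarrow\tilde c$, $c'\leftrightarrow\tilde c'$. It must preserve $I$ and its partition. Three cases remain:
\begin{itemize}
\item[(A)] one block lies in $\{c,c'\}$, and the other block, if $\nu=2$, is its image;
\item[(B)] $\nu=2$, and the blocks are $\{c,\tilde c'\}$ and $\{\tilde c,c'\}$;
\item[(C)] $\nu=2$, and the blocks are $\{c,\tilde c\}$ and $\{c',\tilde c'\}$.
\end{itemize}

\paragraph{The three admissible solutions}
The coefficient of $z^{p-1}$ in $\beta_H(f)$ has weight one, so it equals $\gamma_1f_1$. By (\ref{w}) it also equals $-pk\,w_\infty$. Moreover (\ref{w}) gives $f_1=c+\tilde c-c'-\tilde c'-mk\,w_\infty$, and $w(0)=0$ determines $w_\infty$. Thus on $\Lambda(y)$
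\begin{equation}
(p-m\gamma_1)\,kw_\infty=\gamma_1(c'+\tilde c'-c-\tilde c),\qquad kw_\infty=c\,(y-1)+\tilde c\,(y^{-1}-1).\label{loc}
\end{equation}

In case (A), apply this to the vector $(c,0,c',0)$ spanning the first block. If $c=0$, then $\gamma_1=0$. If $c\neq0$, then $\gamma_1\neq0$ and
\[
c'/c=1+(p/\gamma_1-m)(y-1).
\]
This is a power of $y$ only if $p/\gamma_1$ equals $m$ or $m+1$. We are left with
\begin{equation}
\gamma_1=\frac p\mu,\qquad (c:c')=\begin{cases}(1:y)&\mu=n,\\ (1:1)&\mu=n-1,\\ (0:1)&\mu=\infty.\end{cases}\label{list}
\end{equation}

In cases (B) and (C), $p$ is odd. We let $k\to0$ at fixed $z_0$. Recall that $\beta_H$ is polynomial in $k$ and reduces to $\sum\gamma_jf_jz^{p-j}$ at $k=0$.

In case (B), $\Lambda$ contains a vector $(1,0,0,y^l)$, and (\ref{loc}) shows that $\gamma_1\neq0$. Its eigenvector tends to $2z_0/(z^2-z_0^2)$, while $\beta_H(f)=(\omega-\Omega_p)w$ tends to zero. Hence $\gamma_j=0$ for even $j$. In particular $\gamma_{p-1}=0\neq\gamma_1$, which contradicts (\ref{sym}).

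In case (C), $\Lambda$ is spanned by $(1,y^l,0,0)$ and $(0,0,1,y^{l'})$. Their eigenvectors $f^{\rm I}$ and $f^{\rm II}$ tend to $\pm2z/(z^2-z_0^2)$ respectively. The second one has $w=0$, so $\beta_H(f^{\rm II})=0$. Hence $\gamma_j=0$ for odd $j$, and by (\ref{sym}) for all $j$. The map $\beta_H$ is then divisible by $k$. Since $f^{\rm I}+f^{\rm II}=O(k)$, we get $\beta_H(f^{\rm I}+f^{\rm II})=O(k^2)$. But (\ref{w}) gives
\[
\beta_H(f^{\rm I}+f^{\rm II})=\beta_H(f^{\rm I})=pk\,(z_0^{p-1}-z^{p-1})\,\frac{2z}{z^2-z_0^2}+O(k^2),
\]
again a contradiction.

So (\ref{list}) holds, and $\Lambda$ is determined by $\mu$. By (\ref{w}) and lemma \ref{joint}, $\Lambda$ determines the joint eigenvectors and the values of $\beta_H$ and $\beta_G$ on them. It therefore determines these two linear maps on antichiral waves. The pair $(H_p^{(\mu)},H_q^{(\mu)})$ is commuting and normalized, and has $\gamma_1=p/\mu$. By what we have just shown it has the same $\Lambda$, so by lemma \ref{unique} it coincides with $(H,G)$. This proves the theorem under hypothesis (i).

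\section{The dispersionless limit}\label{disp}

It remains to show that (ii) implies (i). Let $r$ and $r'$ be the largest indices of the fields occurring in $h_0$ and $g_0$. We shall prove that $r=p$ and $r'=q$. This statement is symmetric in $H$ and $G$, so we may suppose $r\leq r'$, and then $r'\geq2$.

Let $R=\sum_{l=1}^rR_lz^l$ and $S=\sum_{l=1}^{r'}S_lz^l$ be the polynomials (\ref{R}) of $H$ and $G$. The first one depends only on $V_1,\dots,V_r$. The leading coefficients $R_r=\partial h_0/\partial V_r$ and $S_{r'}$ are non-zero, of weights $p-r$ and $q-r'$. We keep in (\ref{scalar}) and (\ref{zc}) only the terms with one $x$-derivative. Then $P_t=R_zP_x-R_xP_z+CP$, with $C$ a polynomial in $z$. In the coordinates defined by $\ln v=\sum\ell_jz^{-j}$ we obtain
\begin{align}
&\partial_t\ell_j=\sum_{l=1}^r\big(l\,R_l\,\partial\ell_{j+l-1}+(j+l-1)\,\ell_{j+l-1}\,\partial R_l\big),\label{chain}\\
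&R_s-S_t+R_zS_x-R_xS_z=0 .\label{dzc}
\end{align}

If $r=1$, (\ref{chain}) gives $\partial_tS_{r'}=R_1\partial S_{r'}+(q-r')S_{r'}\partial R_1$. The coefficient of $z^{r'}$ in (\ref{dzc}) then reduces to $q\,S_{r'}\partial R_1=0$. This is impossible, because $R_1$ is proportional to $V_1^{p-1}$.

So $r\geq2$, and the highest coefficient of (\ref{dzc}) gives $rR_r\partial S_{r'}=r'S_{r'}\partial R_r$. Thus $S_{r'}^{\,r}$ is proportional to $R_r^{\,r'}$. Comparing weights we find $rq=r'p$. Since $p\neq q$, this implies $r<r'$. It also shows that it is enough to exclude $r<p$.

Suppose then that $R_r$ has positive weight, and take a local branch of $\sigma=R_r^{-1/r}$. As for the first canonical density of the symmetry approach \cite{MSS}, $\sigma$ must be conserved. Indeed, the series $T=S^{-1/r'}$ starts with a multiple of $\sigma z^{-1}$, and by (\ref{dzc})
\[
T_t-R_zT_x+R_xT_z=-\frac1{r'}S^{-1-1/r'}R_s=O(z^{-2}).
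\]
The residue of $R_zT_x-R_xT_z=(RT_x)_z-(RT_z)_x$ is an $x$-derivative, hence so is $\partial_t\sigma$. In other words, the one-form obtained from $\sum_i\sigma_i\,\partial_t\ell_i$ on replacing $\partial$ by the differential ${\rm d}$ is closed. Here $\sigma_i=\partial\sigma/\partial\ell_i$. Let $j$, with $1\leq j\leq r$, be the largest index such that $\sigma_j\neq0$.

If $j\geq2$, put $i=j+r-1>r$. The variable $\ell_i$ enters this one-form only through $\sigma_j(rR_r\,{\rm d}\ell_i+i\,\ell_i\,{\rm d}R_r)$. Closedness requires $r\,{\rm d}(\sigma_jR_r)=i\,\sigma_j\,{\rm d}R_r$, so $\sigma_j$ is a non-zero multiple of $R_r^{(j-1)/r}$. This is impossible, since $\sigma_j$ has negative weight.

If $j=1$, then $\sigma$ is proportional to a negative power of $\ell_1=V_1$. From (\ref{chain}) and (\ref{R}),
\[
\partial_t\ell_1=\partial\sum_l l\,R_l\,\ell_l=-\partial\res(R\,v_z/v)=\partial\sum_i iV_i\frac{\partial h_0}{\partial V_i}=p\,\partial h_0 .
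\]
Closedness gives ${\rm d}V_1\wedge{\rm d}h_0=0$, which contradicts $r\geq2$.

Hence $r=p$ and $r'=q$, that is, $b_H$ and $b_G$ are non-zero. The proof of the theorem is complete.

\section{Reductions, examples and comparison with other works}\label{red}

\paragraph{Super-${\cal W}_n$ algebras}
The constraint $L=L_+$, or $V_i=0$ for $i\geq n$, defines a Poisson submanifold whose Poisson algebra is the $N=2$ super-${\cal W}_n$ algebra \cite{DG1}.

\begin{corollary}
Let $H$ and $G$ be non-zero commuting hamiltonians of the $N=2$ super-${\cal W}_n$ algebra, of different weights $p,q\geq2$ with $p+q\leq n$, satisfying (i) or (ii). Then they are multiples of $H_p^{(\mu)}$ and $H_q^{(\mu)}$ for one $\mu\in\{n,n-1,\infty\}$.
\end{corollary}
\begin{proof}
View $H$ and $G$ as functionals on the KP phase space. Their bracket has weight $p+q\leq n$ and vanishes when $V_i=0$ for $i\geq n$. It is therefore a multiple of $\sint V_n$. The flows have no derivative-free term, so this multiple is zero, and the theorem applies.
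\end{proof}

Suppose that a family of hierarchies is defined for arbitrarily large $n$, and has two flows of bounded weights satisfying (i) or (ii). For large $n$ these flows then belong to one of the three known families.

\paragraph{Lowest weights}
In weight two, (\ref{h0}) gives
\begin{equation}
H_2^{(\mu)}=\sint\Big(V_2+\big(\tfrac1\mu-\tfrac12\big)V_1^2\Big).
\end{equation}
In weight three the general normalized hamiltonian is
\begin{equation}
H=\sint\big(V_3+a_1V_1V_2+a_2V_1^3+a_3V_1[D,\Db]V_1\big),\label{H3}
\end{equation}
and (\ref{hess}) gives $\beta_H(f)=(1+a_1)(f_1z^2+f_2z)+(a_1-2a_3)kf_1z$. On the other hand, (\ref{list}) gives $\beta_H=0$ for $\mu=\infty$. For finite $\mu$ it gives $w'=(1+k/z)^{\mu-m}w$ on the first block, whence
\begin{equation}
\beta_H(f)=\Big(\frac{\Omega_p\,f}{(1+k/z)^\mu-1}\Big)_{\geq1}.
\end{equation}
Comparing, and using (\ref{h0}) for $a_2$, we find that on the KP phase space (\ref{H3}) has a conserved quantity of some weight other than $1$ and $3$ exactly when
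\begin{equation}
(a_1,a_2,a_3)=\Big(\frac{3-\mu}\mu,\ \frac{(3-\mu)(3-2\mu)}{6\mu^2},\ \frac{\mu-3}{4\mu}\Big),\qquad \mu=n,\ n-1,
\end{equation}
or $(a_1,a_2,a_3)=(-1,\frac13,-\frac12)$.

For $n=2$ and $V_2=V_3=0$, the three values of $a_2/a_3$ are $\frac13,-\frac23,-\frac23$. They are in the proportion $-2:4:4$ of the parameter $a$ of the $N=2$ KdV equation \cite{LM}, in agreement with \cite{DG1,DG2}. The value $a=1$ does not occur. So that equation is not the reduction of any hierarchy on the KP phase space containing a hamiltonian (\ref{H3}).

\paragraph{Other classifications}
The searches in \cite{LM,Bous,YW} concern $n\leq4$ and finitely many weights. They lie outside the range of the corollary, and complement it. Classifications valid for all orders have been obtained by the symbolic method for scalar equations \cite{SW}, scalar $N=1$ equations \cite{TW} and classes of two-component systems \cite{MNW}. Our problem has infinitely many fields. This is what yields the zero curvature equations (\ref{zc}), and it lets the pole $z_0$ vary continuously, so that the resonance condition becomes a functional equation.

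\section{Conclusion}

On the $N=2$ KP phase space, the two hierarchies of \cite{DG1} and the third one of \cite{KS,DG2} exhaust the non-degenerate commuting hamiltonians. Each of them is maximal, and is determined by any one of its members of weight at least two. They correspond to the three lines (\ref{list}).

Two questions are left open. The first concerns a fixed super-${\cal W}_n$ algebra and weights with $p+q>n$. There the derivation of (\ref{zc}) fails, and the conjecture of \cite{YW} is not settled by our argument. The second concerns pairs whose derivative-free parts are both powers of $V_1$. Such pairs exist, since $V_1$ generates the superconformal subalgebra and the three $N=2$ KdV hierarchies live there. We have not shown that every such pair lies in that subalgebra. Nor do we treat pairs with $b_H=b_G=0$ in which a derivative-free part vanishes.

\begin{thebibliography}{99}
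\bibitem{LM} C.A. Laberge and P. Mathieu, Phys. Lett. B215 (1988) 718; P. Labelle and P. Mathieu, J. Math. Phys. 32 (1991) 923.
\bibitem{Bous} C.M. Yung, Phys. Lett. B309 (1993) 75; S. Bellucci, E. Ivanov, S. Krivonos and A. Pichugin, Phys. Lett. B312 (1993) 463.
\bibitem{YW} C.M. Yung and R.C. Warner, J. Math. Phys. 34 (1993) 4050, hep-th/9301077.
\bibitem{DG1} F. Delduc and L. Gallot, Commun. Math. Phys. 190 (1997) 395, solv-int/9609008.
\bibitem{IK} T. Inami and H. Kanno, Int. J. Mod. Phys. A7, Suppl. 1A (1992) 419.
\bibitem{BKS} L. Bonora, S. Krivonos and A. Sorin, Nucl. Phys. B477 (1996) 835, hep-th/9604165.
\bibitem{KS} S. Krivonos and A. Sorin, \emph{Extended $N=2$ supersymmetric matrix $(1,s)$-KdV hierarchies}, solv-int/9712002.
\bibitem{DG2} F. Delduc and L. Gallot, \emph{A note on the third family of $N=2$ supersymmetric KdV hierarchies}, solv-int/9901011.
\bibitem{ZS} V.E. Zakharov and E.I. Schulman, Physica D1 (1980) 192; Physica D29 (1988) 283.
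\bibitem{SW} J.A. Sanders and J.P. Wang, J. Differential Equations 147 (1998) 410.
\bibitem{Dickey} L.A. Dickey, \emph{Soliton Equations and Hamiltonian Systems}, World Scientific, 1991.
\bibitem{MZ} D. Mirandola and G. Z\'emor, IEEE Trans. Inform. Theory 61 (2015) 4928.
\bibitem{MSS} A.V. Mikhailov, A.B. Shabat and V.V. Sokolov, in \emph{What is Integrability?}, ed. V.E. Zakharov, Springer, 1991.
\bibitem{TW} K. Tian and J.P. Wang, \emph{Symbolic representation and classification of $N=1$ supersymmetric evolutionary equations}, arXiv:1607.03947.
\bibitem{MNW} A.V. Mikhailov, V. Novikov and J.P. Wang, \emph{Global results on the classification of two-component integrable evolutionary systems}, arXiv:2606.25802.
\end{thebibliography}

\end{document}
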